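# Universal supercritical scaling without renormalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch proved that Fibonacci products of almost Mathieu matrices at large coupling have universal scaling limits, if the frequency is the inverse golden mean and the rotation number is "periodic". We give a short proof of this theorem, including the analytic dependence of the energy on the coupling and the extension to nearby families. One application of the implicit function theorem diagonalizes the skew product, by a matrix whose entries are series of simple fractions. What remains is a product of sines with an explicit limit.

## 1. Introduction and main results

Let $\alpha=\frac{\sqrt5-1}{2}$, and let $A$ be a $2\times2$ matrix function on $\mathbb T=\mathbb R/\mathbb Z$. The iterates of the skew-product map $(x,y)\mapsto(x+\alpha,A(x)y)$ are described by the centered products
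$$
A_\circ^{*N}(x)=A\bigl(x+\tfrac{N-1}{2}\alpha\bigr)\cdots A\bigl(x-\tfrac{N-3}{2}\alpha\bigr)A\bigl(x-\tfrac{N-1}{2}\alpha\bigr).\tag{1.1}
$$
We are interested in the lengths $N=p_m$ and $N=q_m=p_{m+1}$, where $p_0=0,\ p_1=1,\ p_2=1,\dots$ are the Fibonacci numbers. The setting is that of Koch [19], whose symmetric factor $A_\circ$ is our $A$.

**Definition 1.1.** *A factor $A$ is reversible if $A(-x)=SA(x)^\dagger S$ for all $x$, where*
$$
S=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\begin{bmatrix}a&b\\c&d\end{bmatrix}^\dagger=\begin{bmatrix}d&-b\\-c&a\end{bmatrix}.
$$
*For $h>0$, let $\mathcal O_h$ be the space of bounded $1$-periodic holomorphic functions on $|\operatorname{Im}x|<h$, with the sup-norm. We fix any $h>0$ and denote by $\mathcal R$ the Banach space of reversible factors with entries in $\mathcal O_h$. A factor is real if it is real on $\mathbb R$.*

The basic example is the almost Mathieu (AM) family
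$$
A_{\delta,\epsilon}(x)=\begin{bmatrix}-2\cos(2\pi x)-\epsilon&-\delta\\ \delta&0\end{bmatrix}.\tag{1.2}
$$
This is $\delta$ times the transfer matrix for the coupling $\lambda=\delta^{-1}$ and the energy $E=\lambda\epsilon$. Multiplying a factor by a positive constant has no effect on the conclusions of Theorem 1.3 below.

Suppose that $A$ is real, has positive determinant, and is homotopic to a constant. Lift its action on directions in $\mathbb R^2$ continuously to angles in $\mathbb R$. The angle gained in $N$ steps, divided by $2\pi N$, converges as $N\to\infty$, uniformly in the initial point and direction [4,5]. The limit, taken modulo $1$, is the rotation number $\varrho(A)$. For the factors (1.2) with $\delta>0$, it equals half the density of sign changes of a nonzero real solution of the AM equation [6]. This is the number called $\operatorname{rot}(G)$ in [19].

**Definition 1.2.** *A number $\rho\in\mathbb Q[\alpha]\cap(0,\frac12)$ is admissible if $2\rho\notin\mathbb Z[\alpha]$.*

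The positive periodic numbers of [19] belong to $[0,\frac12]$ and have the form $(w+u\alpha)/v$ with $v>2$ and $\gcd(u,v,w)=1$. So all of them are admissible.

Denote by $\zeta\mapsto\tilde\zeta$ the conjugation of the field $\mathbb Q[\alpha]$, which takes $\alpha$ to $-\alpha^{-1}$. The scaling limits will be the even entire functions
$$
a_\diamond=-f_{\rho,\,1/(2\alpha)},\qquad b_\diamond=f_{\rho+(1+\alpha)/2,\,1/2},\qquad c_\diamond=f_{\rho+\alpha/2,\,1/2},
$$
where
$$
f_{y,w}(z)=\prod_{\zeta\in y+\mathbb Z[\alpha],\ |\tilde\zeta|<w}\Bigl(1-\frac{z^2}{\zeta^2}\Bigr).\tag{1.3}
$$

**Theorem 1.3.** *Let $\rho$ be admissible. There exist a positive integer $n$, a number $\delta_0>0$, and a real analytic function $\epsilon_*$ on a neighborhood of $[-\delta_0,\delta_0]$, with the following properties.*

*(a) Let $0<\delta\le\delta_0$ and $A=A_{\delta,\epsilon_*(\delta)}$. Then $\varrho(A)=\rho$. Furthermore, there are constant matrices $\mathtt A,\mathtt B$ of rank one and positive numbers $W_k,M_k,M_k'$ such that, with $m=3nk$,*
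$$
\lim_{k\to\infty}W_k\,A_\circ^{*q_m}(\alpha^mz)=a_\diamond(z)\,\mathtt A,\tag{1.4}
$$
$$
\lim_{k\to\infty}M_k\,A_\circ^{*p_m}\bigl(\tfrac12+\alpha^mz\bigr)^\dagger=b_\diamond(z)\,\mathtt A^\dagger,\tag{1.5}
$$
$$
\lim_{k\to\infty}M_k'\,A_\circ^{*p_m}(\alpha^mz)=c_\diamond(z)\,\mathtt B,\tag{1.6}
$$
*uniformly on compact subsets of $\mathbb C$.*

*(b) Let $I\subset[0,\delta_0]$ be a compact interval with right endpoint $\delta_1>0$, and let $Q\subset\mathbb R^2$ be an open neighborhood of the graph of $\epsilon_*$ over $I$. Let $(\delta,\epsilon)\mapsto B_{\delta,\epsilon}$ be a real analytic map from $Q$ to the real factors in $\mathcal R$, with $\det B_{\delta,\epsilon}>0$ on $\mathbb R$ whenever $\delta>0$. Assume that this family is sufficiently close to the AM family in the $C^1$ norm on $Q$. Then there is a real analytic function $\epsilon_B$ near $I$, such that the conclusions of (a) hold for $A=B_{\delta,\epsilon_B(\delta)}$ and all positive $\delta\in I$, with the same $n,a_\diamond,b_\diamond,c_\diamond$.*

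For positive periodic $\rho$, this is the main result of [19], Theorem 1.4 there; the first remark below explains a misprint in its statement. To our knowledge, [19] contains the only proof so far. It constructs a fixed point of a renormalization transformation on pairs of skew-product maps, determines the spectrum of the derivative at this point, and intersects the given family with the stable manifold.

We use none of these steps. Instead, we conjugate $A$ to a diagonal matrix whose dominant entry is a constant multiple of
$$
s(x)=2\cos(2\pi\rho)-2\cos(2\pi x)=4\sin\pi(x-\rho)\,\sin\pi(x+\rho).\tag{1.7}
$$
The conjugacy has simple poles along the orbits of $\pm\rho$. These poles are dense on $\mathbb T$, but their residues decrease exponentially. Small divisors enter the residues only through a product that is dominated by powers of $\det A$. This is why the ordinary implicit function theorem suffices, where a multiscale analysis as in [7,8,10] might be expected. Universality follows because $s$ does not depend on $A$.

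Several ideas come from earlier work. The scaling limits were observed numerically in [18], and a related strong coupling fixed point was studied in [9,11]. From [19] we take the rescaling (1.2), the description of the limits by their zeros, and the sign argument that identifies the rotation number. Limits of sine products were investigated in [14,16,17], and the zero sets in (1.3) are built from model sets in the sense of [2]. Series with dense poles go back to Borel, Wolff and Denjoy; see [13] for their role in small divisor problems. Tying the residues of one solution to the values of another is a device from inverse scattering [3] and from discrete Riemann–Hilbert problems [12]. Solutions with poles along half-orbits also occur for the Baxter equation of Toda chains [15], where the poles are isolated. Our auxiliary parameter $\mu$ is a modifying term in the sense of [1].

Section 2 introduces a space of partial fraction series, and Section 3 uses it to diagonalize $A$. The limits are computed in Section 4. In Section 5 we determine the rotation number and prove Theorem 1.3.

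**Remarks.**

∘ The first limit in [19, equation (1.8)] is printed with the product from (1.6) on the left and the matrix $\mathtt A^\dagger$ from (1.5) on the right. This combination cannot hold. As we will see, $\mathtt A$ and $\mathtt B$ are close to $\operatorname{diag}(1,0)$, so $\mathtt A^\dagger$ is close to $\operatorname{diag}(0,1)$. The product that the renormalization in [19] generates is the one in (1.5). We prove both versions.

∘ In [19], nearby families are reversible, and distances are measured on a disk $|x|<r$ with $r>\frac12$. By periodicity, this controls the norm in $\mathcal R$ for $h=\sqrt{r^2-1/4}$. So these families are covered by part (b). The $C^1$ condition is what makes transversality persist; it follows from uniform closeness on a complex neighborhood in the parameters.

∘ The version for negative periodic rotation numbers follows on replacing $A$ by $-A$. This changes $\varrho$ by $\frac12$ and multiplies (1.1) by $(-1)^N$.

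## 2. Partial fractions

**Convention 1.** From now on $\rho$ is a fixed admissible number. The letters $c$ and $K$ denote positive constants that may change from line to line. They depend only on $\rho$ and $h$, unless stated otherwise. The distance from $x\in\mathbb C$ to $\mathbb Z$ is denoted by $d(x)$. We note that $|\sin\pi x|\ge2d(x)$.

**Lemma 2.1.** *For every $y\in\mathbb Q[\alpha]$ there exists $c>0$ such that*
$$
d(y+j\alpha)\ge\frac{c}{1+|j|},\qquad \prod_{j\in J}|s(y+j\alpha)|\ge c^N .\tag{2.1}
$$
*In the first bound, $j$ is any integer with $y+j\alpha\notin\mathbb Z$. In the second, $J$ is any set of $N$ integers in $[-N,N]$ for which the product is nonzero.*

**Proof.** Choose a positive integer $v$ with $vy\in\mathbb Z[\alpha]$, and choose $x\in y+j\alpha+\mathbb Z$ with $|x|=d(y+j\alpha)$. Then $v^2x\tilde x$ is a nonzero integer, while $|\tilde x|\le\frac12+|y-\tilde y|+\sqrt5\,|j|$. This proves the first bound.

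Consequently, for either sign, the $N$ points $y\pm\rho+j\alpha$ on $\mathbb T$ are at distance at least $c/N$ from each other and from $0$. The $i$-th closest to $0$ is thus at distance at least $ci/(2N)$ from $0$. The second bound follows from (1.7) and $N!\ge(N/e)^N$. **QED**

Let $X\subset\mathbb T$ be the set of points $\xi=\pm\rho+j\alpha$ with $j\ge1$. These points are distinct, since $\rho$ is admissible, and we write $j=j_\xi$. Put $\chi_y(x)=\pi\cot\pi(x-y)$. Define $\mathcal M_h$ to be the Banach space of all series
$$
u=u_0+\sum_{\xi\in X}r_\xi\chi_\xi,\qquad u_0\in\mathcal O_h,\qquad \|u\|=\|u_0\|+\sum_{\xi\in X}j_\xi^2|r_\xi|<\infty.\tag{2.2}
$$
Such a series defines a holomorphic function on $0<|\operatorname{Im}x|<h$. By dominated convergence, $r_\xi=\lim_{t\to0}it\,u(\xi+it)$. So the function $u$ determines its *residues* $r_\xi$ and its *regular part* $u_0$.

**Lemma 2.2.** *(a) The product $\mathcal O_h\times\mathcal M_h\to\mathcal M_h$ is bounded, and so is the operator $u\mapsto s\,u(\cdot+\alpha)$ on $\mathcal M_h$.*

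*(b) Let $y\in\mathbb Q[\alpha]$ represent a point outside $X$. Then the series (2.2) converges at $y$. For small nonreal $t$, and with $K$ depending on $y$,*
$$
|u(y)|\le K\|u\|,\qquad |u(y+t)-u(y)|\le K\|u\|\frac{|t|^2}{|\operatorname{Im}t|}.\tag{2.3}
$$

*(c) For all $\xi\in X$ we have $|u(-\xi)|+|u(\alpha-\xi)|\le Kj_\xi\|u\|$.*

**Proof.** (a) For $\phi\in\mathcal O_h$, write $\phi\chi_\xi=\phi(\xi)\chi_\xi+(\phi-\phi(\xi))\chi_\xi$. The last term belongs to $\mathcal O_h$. Its norm is at most $K\|\phi\|$, by the maximum principle on a disk of fixed radius about $\xi$. The translation by $\alpha$ takes $\chi_\xi$ to $\chi_{\xi-\alpha}$. It creates only two poles outside $X$, at $\pm\rho$, and these are canceled by $s$.

(b) Lemma 2.1 gives $d(y-\xi)\ge c/j_\xi$, and hence the first bound. The distance from a real number $a$ to the line $\mathbb Rt$ is $|a||\operatorname{Im}t|/|t|$. Therefore $d(y+t-\xi)\ge d(y-\xi)|\operatorname{Im}t|/|t|$, and
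$$
|\chi_\xi(y+t)-\chi_\xi(y)|=\frac{\pi|\sin\pi t|}{|\sin\pi(y+t-\xi)\,\sin\pi(y-\xi)|}\le Kj_\xi^2\frac{|t|^2}{|\operatorname{Im}t|}.
$$
The regular part changes by at most $K\|u_0\||t|$. Summing yields the second bound.

(c) The points $-\xi$ and $\alpha-\xi$ lie outside $X$. By Lemma 2.1 with $y=0,\pm2\rho$, their distance from any $\xi'\in X$ is at least $c/(j_\xi j_{\xi'})$. **QED**

By (2.3), $u(y)$ is the limit of $u(y+it)$ as $t\to0$. So identities that hold off the real axis can be evaluated at real points by taking vertical limits.

## 3. Diagonalization

For $y,z\in\mathbb C^2$ let $\langle y,z\rangle=y_1z_1-y_2z_2$. This symmetric bilinear form is the determinant of the matrix with columns $y$ and $Sz$. In particular, $\langle Sy,y\rangle=0$. If $A$ is reversible and $\Delta=\det A$, then Definition 1.1 gives
$$
A(x)SA(-x)=\Delta(x)S,\qquad \langle A(x)y,z\rangle=\langle y,A(-x)z\rangle.\tag{3.1}
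$$

Let $e_1,e_2$ be the standard basis of $\mathbb C^2$, and let $P=\operatorname{diag}(1,0)$. Every $A\in\mathcal R$ has a unique representation
$$
A=(s-\eta)P+V,\qquad \eta\in\mathbb C,\quad V\in\mathcal R_0=\{V\in\mathcal R: V_{11}(0)=0\}.\tag{3.2}
$$

**Theorem 3.1.** *On some ball $\mathcal U$ about $0$ in $\mathcal R_0$, there is a holomorphic map $V\mapsto(\gamma,\kappa,u)$ into $\mathbb C\times\mathbb C\times\mathcal M_{h/2}^2$, with value $(0,1,e_1)$ at $V=0$, such that $A=(s-\gamma)P+V$ satisfies*
$$
A(x)u(x)=\kappa\,s(x)\,u(x+\alpha).\tag{3.3}
$$
*If $V$ is real, then $\gamma$ is real and $\kappa>0$.*

The idea is as follows. If $u$ solves (3.3), then $Su(\alpha-x)$ is a second solution, with the multiplier $\Delta/(\kappa s)$ in place of $\kappa s$. We require the residues of $u$ to point along this contracting solution.

**Proof.** *Step 1. The equations.* Let $\ell$ be the space of sequences $r:X\to\mathbb C^2$ with norm $\sum j_\xi^2|r_\xi|$. Our unknown is
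$$
U=(\eta,\mu,\beta_+,\beta_-,\varphi,\psi,r)\in\mathbb C^4\times\mathcal O_h^2\times\ell .
$$
For $(V,U)$ near zero, define $A$ by (3.2), and set
$$
g=se^{\varphi},\qquad u=e_1+\psi e_2+\sum_{\xi\in X}r_\xi\chi_\xi,\qquad D=Au-g\,u(\cdot+\alpha).
$$
By Lemma 2.2(a), $D$ belongs to $\mathcal M_h^2$ and depends holomorphically on $(V,U)$. Define numbers $\beta_\xi$ recursively by
$$
\beta_{\pm\rho+\alpha}=\beta_\pm,\qquad \beta_{\xi+\alpha}=\frac{\Delta(\xi)}{g(\xi)g(-\xi)}\,\beta_\xi,\qquad \xi\in X.\tag{3.4}
$$
Put $\beta=\max|\beta_\pm|$. Since $s$ is even, the product bound in (2.1) gives $|\beta_\xi|\le\beta(K\|\Delta\|)^{j_\xi-1}$. But $\Delta$ vanishes at $(V,U)=0$. So near this point,
$$
|\beta_\xi|\le2^{1-j_\xi}\beta.\tag{3.5}
$$
With $\sigma(x)=\sin(2\pi x)$ and $D_0$ the regular part of $D$, we consider the equations
$$
r_\xi-\beta_\xi\,Su(\alpha-\xi)=0\quad(\xi\in X),\tag{3.6}
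$$
$$
D_0-\mu\sigma e_1=0.\tag{3.7}
$$
By (3.5) and Lemma 2.2(c), the left-hand sides define a holomorphic map into $\ell\times\mathcal O_h^2$. This map vanishes at $(V,U)=0$.

*Step 2. Solving the equations.* We compute the derivative with respect to $U$ at zero, and denote variations by a dot. For $j_\xi>1$, the function $\beta_\xi$ vanishes to second order. So the derivative of (3.6) is $\dot r_\xi-\dot\beta_\pm e_2$ if $\xi=\pm\rho+\alpha$, and $\dot r_\xi$ otherwise. This linear map is onto $\ell$. Its kernel is parametrized by $(\dot\eta,\dot\mu,\dot\beta_+,\dot\beta_-,\dot\varphi,\dot\psi)$. On this kernel we have $P\dot u=0$, and the derivative of (3.7) is
$$
-\bigl(\dot\eta+\dot\mu\sigma+s\dot\varphi\bigr)e_1-\bigl(\dot\beta_+s\chi_\rho+\dot\beta_-s\chi_{-\rho}+s\,\dot\psi(\cdot+\alpha)\bigr)e_2.\tag{3.8}
$$
The space $s\mathcal O_h$ consists of the functions in $\mathcal O_h$ that vanish at $\pm\rho$. Each of the pairs $\{1,\sigma\}$ and $\{s\chi_\rho,s\chi_{-\rho}\}$ is a basis of a complement; here we use that $\sigma(\rho)\ne0$. So (3.8) maps the kernel bijectively onto $\mathcal O_h^2$, and the full derivative is invertible.

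The implicit function theorem yields a unique small solution $U=U(V)$, holomorphic in $V$, with $U(0)=0$. Let $\gamma(V)$ be its component $\eta$. The equations commute with complex conjugation $\phi\mapsto\overline{\phi(\bar x)}$, so $U(V)$ is real if $V$ is real.

*Step 3. The defect $D$ vanishes.* Using (3.6), (3.4) and (3.1), we find that the residue of $D$ at $\xi\in X$ is
$$
\begin{aligned}
A(\xi)r_\xi-g(\xi)r_{\xi+\alpha}
&=\frac{\beta_\xi}{g(-\xi)}\Bigl[g(-\xi)A(\xi)Su(\alpha-\xi)-\Delta(\xi)Su(-\xi)\Bigr]\\
&=-\frac{\beta_\xi}{g(-\xi)}\,A(\xi)S\,D(-\xi).
\end{aligned}
$$
We have $|g(-\xi)|\ge c/j_\xi^2$ by Lemma 2.1. So by (3.5) and Lemma 2.2(c), this residue is bounded by $K\beta j_\xi^3\,2^{-j_\xi}\|D\|$. Together with (3.7), this shows that $\|D-\mu\sigma e_1\|\le K\beta\|D\|$. For small $V$, it follows that
$$
\|D-\mu\sigma e_1\|\le K\beta|\mu|.\tag{3.9}
$$

At $\pm\rho$, the zero of $g$ meets a pole of $u(\cdot+\alpha)$. Thus, by (3.6),
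$$
D(\pm\rho)=A(\pm\rho)u(\pm\rho)-g'(\pm\rho)\,\beta_\pm\,Su(\mp\rho).
$$
Pairing with $u(\mp\rho)$ removes the last term, and (3.1) gives
$$
\langle D(\rho),u(-\rho)\rangle=\langle D(-\rho),u(\rho)\rangle.\tag{3.10}
$$
As $V\to0$, we have $u(\pm\rho)=e_1+o(1)$, and $D(\pm\rho)=\mu\bigl(\pm\sigma(\rho)e_1+o(1)\bigr)$ by (3.9). So (3.10) reads $\mu\bigl(2\sigma(\rho)+o(1)\bigr)=0$. Hence $\mu=0$ for small $V$, and $D=0$ by (3.9).

*Step 4. Making the multiplier constant.* Let $\log\kappa$ be the mean of $\varphi$, and solve $\varphi=\log\kappa+\phi(\cdot+\alpha)-\phi$ by a Fourier series $\phi$ with mean zero. By (2.1), the linear map $\varphi\mapsto\phi$ is bounded from $\mathcal O_h$ to $\mathcal O_{h/2}$. Replacing $u$ by $e^\phi u$ turns $D=0$ into (3.3). **QED**

The factors $(s-\gamma(V))P+V$ with $V\in\mathcal U$ form an analytic manifold $\mathcal W$ of codimension $1$ in $\mathcal R$. In what follows, we shrink $\mathcal U$ finitely many times without further mention.

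**Corollary 3.2.** *For $A\in\mathcal W$, let $\Phi(x)$ be the matrix with columns $u(x)$ and $Su(\alpha-x)$. Then, for $0<|\operatorname{Im}x|<h/2$,*
$$
A(x)=\Phi(x+\alpha)\begin{bmatrix}\kappa s(x)&0\\0&\Delta(x)/(\kappa s(x))\end{bmatrix}\Phi(x)^{-1}.\tag{3.11}
$$
*Let $x_*$ be $\frac\alpha2$ or $\frac{1+\alpha}2$. Then $\Phi(x_*)\to\mathbf 1$ as $V\to0$. For small nonreal $t$, uniformly in $V$,*
$$
\bigl|\Phi(x_*+t)^{\pm1}-\Phi(x_*)^{\pm1}\bigr|\le K\frac{|t|^2}{|\operatorname{Im}t|}.\tag{3.12}
$$

**Proof.** Applying $A(x)S$ to (3.3) at $-x$, we get $\Delta(x)Su(-x)=\kappa s(x)A(x)Su(\alpha-x)$. Together with (3.3), this is (3.11), provided that $\Phi$ is invertible.

We have $x_*\notin X$ and $\alpha-x_*\equiv x_*$ modulo $1$. So Lemma 2.2(b) yields $\Phi(x_*)\to\mathbf 1$, as well as (3.12) with the exponent $+1$. Next, $\det\Phi(x)=\langle u(x),u(\alpha-x)\rangle$, and therefore
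$$
\kappa s(x)\det\Phi(x+\alpha)=\langle A(x)u(x),u(-x)\rangle=\langle u(x),A(-x)u(-x)\rangle=\kappa s(x)\det\Phi(x).
$$
As $\alpha$ is irrational, $\det\Phi$ is constant on each of the two half-strips. Taking vertical limits at $x_*$, we see that both constants equal $\det\Phi(x_*)$, which is close to $1$. So $\Phi^{-1}=\Phi^\dagger/\det\Phi(x_*)$ exists and satisfies (3.12) as well. **QED**

## 4. Scaling limits

Choose a positive integer $v$ with $v\rho\in\mathbb Z[\alpha]$. Since $\alpha$ is a unit of $\mathbb Z[\alpha]$, there is an even $n>0$ such that $\alpha^{3n}\equiv1$ modulo $2v\mathbb Z[\alpha]$.

**Convention 2.** We set $m=3nk$, and treat the three limits at once by using the following data.

| limit | $N$ | $\theta$ | $x_*$ | $y$ | $w$ |
|---|---|---|---|---|---|
| (1.4) | $q_m$ | $0$ | $\alpha/2$ | $\rho$ | $1/(2\alpha)$ |
| (1.5) | $p_m$ | $1/2$ | $\alpha/2$ | $\rho+(1+\alpha)/2$ | $1/2$ |
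| (1.6) | $p_m$ | $0$ | $(1+\alpha)/2$ | $\rho+\alpha/2$ | $1/2$ |

Let $\Gamma=y+\mathbb Z[\alpha]$. Our choice of $n$ gives $\alpha^m\Gamma=\Gamma$, and $2\zeta\notin\mathbb Z[\alpha]$ for all $\zeta\in\Gamma$ by admissibility. Since $3$ divides $m$, the number $p_m$ is even and $p_{m\pm1}$ are odd. The identities $p_i-q_i\alpha=(-\alpha)^{i+1}$ and $\sqrt5\,p_i=\alpha^{-i}-(-\alpha)^i$ now show that, in each case,
$$
d\bigl(\theta+\tfrac{1\pm N}{2}\alpha-x_*\bigr)\le\alpha^m,\qquad
\tfrac{\sqrt5}{2}N\alpha^m\to w,\qquad
\rho+\theta+\tfrac{N-1}2\alpha\in\Gamma.\tag{4.1}
$$

Let $J=\{-\frac{N-1}2,-\frac{N-3}2,\dots,\frac{N-1}2\}$ and $\Pi_N(x)=\prod_{j\in J}s(x+j\alpha)$. By Lemma 2.1, we have $|\Pi_N(\theta)|\ge c^N$.

**Lemma 4.1.** *The functions $f_k(z)=\Pi_N(\theta+\alpha^mz)/|\Pi_N(\theta)|$ converge to $f=(-1)^Nf_{y,w}$, uniformly on compact subsets of $\mathbb C$.*

Notice that $f$ is $a_\diamond$, $b_\diamond$ or $c_\diamond$, according to the case.

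**Proof.** Put $\rho_j=\rho+\theta+j\alpha$. Since $J=-J$ and $2\theta N$ is even, (1.7) gives
$$
\Pi_N(\theta+t)=(-1)^N\prod_{j\in J}4\sin\pi(\rho_j+t)\,\sin\pi(\rho_j-t).
$$
By Euler's product for the sine,
$$
f_k(z)=(-1)^N\prod_{\zeta\in Z_k}\Bigl(1-\frac{z^2}{\zeta^2}\Bigr),\qquad Z_k=\alpha^{-m}\{\rho_j+l:\ j\in J,\ l\in\mathbb Z\}.
$$
Every point of $\Gamma$ has the form $x=\rho_j+l$ with $j\in J+\mathbb Z$ and $l\in\mathbb Z$. For such a point, $x-\tilde x=\rho-\tilde\rho+\sqrt5\,j$, and $j\in J$ means that $|j|<N/2$. The conjugate of $\alpha^m$ is $\alpha^{-m}$, since $m$ is even. Thus
$$
Z_k=\Bigl\{\zeta\in\Gamma:\ \bigl|\tilde\zeta-\alpha^{2m}\zeta+\alpha^m(\rho-\tilde\rho)\bigr|<\tfrac{\sqrt5}2N\alpha^m\Bigr\}.
$$

Given $R>0$, only finitely many $\zeta\in\Gamma$ satisfy $|\zeta|\le R$ and $|\tilde\zeta|\le w+1$. None of them has $|\tilde\zeta|=w$, because $2w\in\mathbb Z[\alpha]$. So for large $k$, the set $Z_k$ agrees on $[-R,R]$ with $Z=\{\zeta\in\Gamma:|\tilde\zeta|<w\}$.

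By (2.1), distinct points of $Z_k$ are at least $c/(N\alpha^m)$ apart, and this is bounded below. So the sum of $\zeta^{-2}$ over the points with $|\zeta|>R\ge1$ is at most $K/R$, for every $Z_k$ and for $Z$. This proves that (1.3) converges and that $f_k\to f$. **QED**

The zeros of $f$ are the points $\pm\zeta$ with $\zeta\in Z$. They are real, and they are simple since $\Gamma$ and $-\Gamma$ are disjoint. There are infinitely many, since $\tilde\Gamma$ is dense in $\mathbb R$.

**Theorem 4.2.** *Uniformly for $A\in\mathcal W$ and for $z$ in compact subsets of $\mathbb C$,*
$$
\lim_{k\to\infty}\frac{A_\circ^{*N}(\theta+\alpha^mz)}{\kappa^N|\Pi_N(\theta)|}=f(z)\,\Phi(x_*)P\,\Phi(x_*)^{-1}.\tag{4.2}
$$

**Proof.** Fix $R>0$ such that $f(\pm R)\ne0$. Let $k$ be large, and let $z$ be a nonreal point with $|z|=R$. By (3.11), the product $A_\circ^{*N}$ telescopes. Using (4.1), we can write the quotient in (4.2) as
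$$
\Phi(x_*+t_+)\begin{bmatrix}f_k(z)&0\\0&\omega_k(z)\end{bmatrix}\Phi(x_*+t_-)^{-1},
$$
where $\operatorname{Im}t_\pm=\alpha^m\operatorname{Im}z$ and $|t_\pm|\le(R+1)\alpha^m$, and where
$$
|\omega_k(z)|\le\frac{\|\Delta\|^N}{|\kappa|^{2N}|\Pi_N(\theta)|^2|f_k(z)|}\le\frac{(K\|\Delta\|)^N}{|f_k(z)|}.
$$
We may assume that $K\|\Delta\|\le\frac12$ on $\mathcal W$, with this $K$ independent of $R$. By Lemma 4.1, the diagonal matrix then tends to $f(z)P$, uniformly on the circle.

By (3.12), the two outer factors differ from $\Phi(x_*)^{\pm1}$ by at most $K(R+1)^2\alpha^m/|\operatorname{Im}z|$. So the difference $H_k(z)$ between the quotient and its claimed limit satisfies $|\operatorname{Im}z|^2H_k(z)\to0$, uniformly on the circle and in $A$.

Now $H_k$ is holomorphic on $|z|\le R$, and $|z^2-R^2|=2R|\operatorname{Im}z|$ on $|z|=R$. The maximum principle, applied to $(z^2-R^2)^2H_k(z)$, shows that $H_k\to0$ uniformly on $|z|\le R/2$. Since $R$ can be arbitrarily large, the claim follows. **QED**

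Define $\mathtt A$ and $\mathtt B$ to be the rank-one projections $\Phi(x_*)P\Phi(x_*)^{-1}$ for $x_*=\frac\alpha2$ and $x_*=\frac{1+\alpha}2$, respectively. Both are close to $P$, and we may assume that $|\mathtt A_{11}|\ge\frac12$ on $\mathcal W$. If $A\in\mathcal W$ is real, then $\kappa>0$. In this case (4.2) yields (1.4), (1.5) and (1.6) with positive normalizing constants; for (1.5) we apply the linear map $\dagger$ to both sides.

## 5. The rotation number and nearby families

**Lemma 5.1.** *Let $\tau\mapsto A_\tau$, for $0\le\tau\le1$, be a continuous path of real factors in $\mathcal W$ with positive determinant on $\mathbb R$. Assume that $A_0$ is homotopic to a constant. Then $\varrho(A_\tau)$ does not depend on $\tau$.*

**Proof.** Choose lifts that depend continuously on $\tau$. Start at the point $x=-\frac{q_m-1}2\alpha$ with the angle $0$, and let $\Theta_k(\tau)$ be the lifted angle after $q_m$ steps. This is an angle of the vector $(A_\tau)_\circ^{*q_m}(0)\,e_1$.

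We have $a_\diamond(0)=-1$ and $|\mathtt A_{11}|\ge\frac12$. So by Theorem 4.2, the first component of this vector is nonzero for all $\tau$, once $k$ is large. The continuous function $\Theta_k$ then avoids $\frac\pi2+\pi\mathbb Z$, and hence varies by less than $\pi$. Dividing by $2\pi q_m$ and letting $k\to\infty$ proves the claim. **QED**

**Proof of Theorem 1.3.** By Section 4, the three limits hold for every real factor in $\mathcal W$. It remains to intersect the families with $\mathcal W$ and to identify the rotation number.

(a) In the representation (3.2), the AM factor has
$$
\eta=\epsilon+2\cos(2\pi\rho),\qquad V=V_\delta=\begin{bmatrix}0&-\delta\\ \delta&0\end{bmatrix}.
$$
Choose $\delta_0>0$ with $V_{\delta_0}\in\mathcal U$, and define
$$
\epsilon_*(\delta)=\gamma(V_\delta)-2\cos(2\pi\rho).
$$
This function is real analytic near $[-\delta_0,\delta_0]$, and $A_{\delta,\epsilon_*(\delta)}$ belongs to $\mathcal W$. By Lemma 5.1, the rotation number of this factor has the same value $\varrho_0\in[0,\frac12]$ for all $\delta\in(0,\delta_0]$.

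Consider the $N\times N$ tridiagonal matrix with diagonal entries $-2\cos(2\pi j\alpha)$ and off-diagonal entries $-\delta$. By Sturm's oscillation theorem, the number of its eigenvalues below $\epsilon$ equals, up to a bounded error, the number of sign changes on $\{1,\dots,N\}$ of a solution of the AM equation. Its ordered eigenvalues differ by at most $2\delta$ from the ordered diagonal entries. Letting $N\to\infty$ and using equidistribution, we find that $2\varrho_0$ lies between the measures of the two sets
$$
\{x\in\mathbb T:\ -2\cos(2\pi x)\le\epsilon_*(\delta)\pm2\delta\}.
$$
Both measures tend to $2\rho$ as $\delta\to0$. Thus $\varrho_0=\rho$.

(b) In the coordinates (3.2), $\mathcal W$ is the zero set of the analytic function $F=\eta-\gamma(V)$. On the AM family, $F(A_{\delta,\epsilon})=\epsilon-\epsilon_*(\delta)$. Near the graph of $\epsilon_*$ over $I$, the function $F(B_{\delta,\epsilon})$ is real analytic and $C^1$-close to $\epsilon-\epsilon_*(\delta)$. So for each $\delta$ near $I$ it has a unique simple zero $\epsilon_B(\delta)$ close to $\epsilon_*(\delta)$, and $\epsilon_B$ is real analytic.

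The factors $B_{\delta_1,\epsilon_B(\delta_1)}$ and $A_{\delta_1,\epsilon_*(\delta_1)}$ are nearby points of $\mathcal W$. The line segment between their components $V$ lifts to a path of real factors in $\mathcal W$, along which the determinant stays close to $\delta_1^2>0$. We continue this path along the curve $\delta\mapsto B_{\delta,\epsilon_B(\delta)}$ to any positive $\delta\in I$. By Lemma 5.1 and part (a), the rotation number equals $\rho$ along the entire path. **QED**

## References

[1] J. Moser, *Convergent series expansions for quasi-periodic motions*, Math. Ann. **169**, 136–176 (1967).

[2] Y. Meyer, *Algebraic numbers and harmonic analysis*, North-Holland, 1972.

[3] V.E. Zakharov, A.B. Shabat, *Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media*, Sov. Phys. JETP **34**, 62–69 (1972).

[4] R. Johnson, J. Moser, *The rotation number for almost periodic potentials*, Commun. Math. Phys. **84**, 403–438 (1982).

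[5] M.R. Herman, *Une méthode pour minorer les exposants de Lyapounov et quelques exemples montrant le caractère local d'un théorème d'Arnold et de Moser sur le tore de dimension 2*, Comment. Math. Helv. **58**, 453–502 (1983).

[6] F. Delyon, B. Souillard, *The rotation number for finite difference operators and its properties*, Commun. Math. Phys. **89**, 415–426 (1983).

[7] Ya.G. Sinai, *Anderson localization for one-dimensional difference Schrödinger operator with quasiperiodic potential*, J. Stat. Phys. **46**, 861–909 (1987).

[8] J. Fröhlich, T. Spencer, P. Wittwer, *Localization for a class of one dimensional quasi-periodic Schrödinger operators*, Commun. Math. Phys. **132**, 5–25 (1990).

[9] J.A. Ketoja, I.I. Satija, *Self-similarity and localization*, Phys. Rev. Lett. **75**, 2762–2765 (1995).

[10] L.-S. Young, *Lyapunov exponents for some quasi-periodic cocycles*, Ergodic Theory Dynam. Systems **17**, 483–504 (1997).

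[11] B.D. Mestel, A.H. Osbaldestin, B. Winn, *Golden mean renormalization for the Harper equation: the strong coupling fixed point*, J. Math. Phys. **41**, 8304–8330 (2000).

[12] A. Borodin, *Riemann–Hilbert problem and the discrete Bessel kernel*, Int. Math. Res. Not. **2000**, 467–494 (2000).

[13] S. Marmi, D. Sauzin, *Quasianalytic monogenic solutions of a cohomological equation*, Mem. Amer. Math. Soc. **164**, no. 780 (2003).

[14] P. Verschueren, B. Mestel, *On the growth of Sudler's sine product at the golden rotation number*, arXiv:1411.2252 (2014).

[15] O. Babelon, K.K. Kozlowski, V. Pasquier, *Solution of Baxter equation for the $q$-Toda and Toda$_2$ chains by NLIE*, arXiv:1804.01749 (2018).

[16] C. Aistleitner, N. Technau, A. Zafeiropoulos, *On the order of magnitude of Sudler products*, arXiv:2002.06602 (2020).

[17] H. Koch, *On trigonometric skew-products over irrational circle-rotations*, Discrete Contin. Dyn. Syst. **41**, 5455–5471 (2021).

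[18] H. Koch, *Asymptotic scaling and universality for skew products with factors in $\mathrm{SL}(2,\mathbb R)$*, arXiv:2104.14015 (2021).

[19] H. Koch, *Universal supercritical behavior for some skew-product maps*, arXiv:2203.02036 (2022).
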